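\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathptmx}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ab}{\mathbf{a}}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}

\title{Indicator vectors of cliques and quadratic toric ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mori and Ohsugi showed that if a lattice polytope has primitive edges and its
toric ideal is generated by quadrics, then any set of pairwise adjacent vertices
is the vertex set of a face.
We give a short, self-contained proof by evaluating the toric ideal at one point,
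the indicator vector of the set.
The proof uses no induction and no toric ideals of faces, and it applies equally
when the quadrics generate the ideal only up to radical.
The same evaluation gives their divisibility criterion for $(0,1)$-polytopes with
condition (E).
\end{abstract}

\maketitle

\section{Introduction}

A \textit{face} of a convex polytope $P \subset \RR^d$ is the zero set in $P$ of an
affine function that is nonnegative on $P$; thus $P$ is one of its own faces.
The vertices and edges of $P$ form a graph $\sk(P)$, the \textit{$1$-skeleton},
and a set of pairwise adjacent vertices is a \textit{clique}.
In the terminology of Mori and Ohsugi \cite{MO}, $P$ has the
\textit{clique-face property} when each clique is the vertex set of some face.

Suppose now that $P$ is a \textit{lattice polytope}, meaning that its vertices lie
in $\ZZ^d$.
Throughout, we write $P \cap \ZZ^d = \{\ab_1,\dots,\ab_n\}$, numbered so that the
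vertices are $\ab_1,\dots,\ab_m$.
An edge is \textit{primitive} if it contains exactly two lattice points.
Over a field $K$, the \textit{toric ideal} $I_P$ consists of the polynomials sent
to zero by
\[
K[x_1,\dots,x_n] \longrightarrow K[t_1^{\pm 1},\dots,t_d^{\pm 1},s],
\qquad x_i \longmapsto \mathbf{t}^{\ab_i}s .
\]
Comparing exponents, we see that
\begin{equation}\label{basic}
\prod_i x_i^{\alpha_i}-\prod_i x_i^{\beta_i} \in I_P
\iff
\sum_i \alpha_i\ab_i=\sum_i \beta_i\ab_i
\ \text{ and } \
\sum_i \alpha_i=\sum_i \beta_i .
\end{equation}
By a \textit{binomial} we mean a difference of two distinct monomials.
Let $J_P$ be the ideal generated by the quadratic binomials of $I_P$, and call
$I_P$ \textit{quadratic} when $I_P=J_P$.
Our aim is to give a simpler proof of the main theorem of \cite{MO}.

\begin{thm}[{\cite[Theorem 1.1]{MO}}]\label{main}
Assume that all edges of a lattice polytope $P$ are primitive and that $I_P$ is
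quadratic. Then $P$ has the clique-face property.
\end{thm}

A segment joining two $(0,1)$-vectors contains no further lattice point, so the
theorem has the following special case.

\begin{cor}[{\cite[Corollary 1.2]{MO}}]
The clique-face property holds for each $(0,1)$-polytope whose toric ideal is
quadratic.
\end{cor}

The proof in \cite{MO} is an induction on $\dim P$.
A lemma on combinatorial pure subrings shows that the hypothesis passes to faces,
which reduces the problem to a clique lying in no facet.
The convex hull of such a clique contains a rational interior point of $P$.
Writing this point as a strictly positive rational combination of all the vertices
gives a binomial, and a divisibility argument leads to a contradiction.

We work instead with the \textit{indicator vector} $\chi_C \in K^n$ of a set $C$ of
vertices, whose $i$th coordinate is $1$ if $\ab_i \in C$ and $0$ otherwise.
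If $C$ is a clique, then the quadratic binomials of $I_P$ vanish at $\chi_C$, and
hence all of $I_P$ does.
This prevents the affine hull of $C$ from meeting the convex hull of the other
vertices, and separating the two sets gives the face.
The induction, the lemma on faces, the interior point and the divisibility argument
all become unnecessary.

The two halves of this argument have precedents.
The midpoint observation that handles quadratic binomials is the one behind
\cite[Lemma 2.1]{MO}.
Recognizing faces by their indicator vectors is a form of the orbit--face
correspondence for toric varieties.
It appears in Geiger, Meek and Sturmfels \cite[Lemma A.2]{GMS} (see also
\cite{RKA}), and our proof of Lemma \ref{face} is a geometric version of their
argument by Farkas' lemma.
Katsabekis, Morales and Thoma \cite[proof of Theorem 4.1]{KMT} evaluated generators
of a lattice ideal at similar points in order to relate them to minimal non-faces.
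What we add is the observation that this evaluation proves Theorem \ref{main}
directly. None of these results is assumed below.

Theorem \ref{main} has a companion for $(0,1)$-polytopes with the following
property, taken from \cite{ABBLS}:

\medskip

\begin{itemize}
\item[(E)] distinct vertices $\ab_i$ and $\ab_j$ are adjacent exactly when no other
pair of vertices has sum $\ab_i+\ab_j$.
\end{itemize}

\medskip

\noindent
A monomial is \textit{indispensable} if it occurs as a term in each set of
binomials that generates $I_P$.

\begin{thm}[{\cite[Theorem 1.3]{MO}}]\label{E}
For a $(0,1)$-polytope $P$ with {\rm (E)}, the following are equivalent{\rm :}
\begin{itemize}
\item[{\rm (i)}] $P$ has the clique-face property{\rm ;}
\item[{\rm (ii)}] each term of a binomial of $I_P$ is a multiple of a term of some
quadratic binomial of $I_P$.
\end{itemize}
When they hold, no monomial of degree at least $3$ is indispensable.
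\end{thm}

Section 2 contains the whole proof of Theorem \ref{main}, followed by an extension
(Theorem \ref{general}) that includes the more general statement
\cite[Theorem 2.3]{MO}.
In Section 3 we deduce Theorem \ref{E} from the same lemma.

\section{Indicator vectors and the clique-face property}

We begin with a criterion for a set of vertices to be the vertex set of a face.

\begin{lemma}\label{face}
Let $C$ be a set of vertices of a lattice polytope $P$.
If all binomials of $I_P \cap K[x_1,\dots,x_m]$ vanish at $\chi_C$, then $C$ is the
vertex set of a face of $P$.
\end{lemma}

\begin{proof}
Since $\emptyset$ and $P$ are faces, we may take $C=\{\ab_1,\dots,\ab_r\}$ with
$0<r<m$. Put
\[
L=\aff(\ab_1,\dots,\ab_r), \qquad Q=\conv(\ab_{r+1},\dots,\ab_m).
\]

Suppose that $L$ meets $Q$.
Subtracting the two expressions for a common point gives a solution
$\lambda \in \RR^m$ of
\[
\sum_{i=1}^m \lambda_i\ab_i=\mathbf{0}, \qquad \sum_{i=1}^m \lambda_i=0
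\]
in which $\lambda_{r+1},\dots,\lambda_m$ are nonnegative and not all zero.
Regard this as a linear system in the nonzero coordinates of $\lambda$.
Its coefficients are integers, so its solution space has a rational basis, and
there is a rational solution close enough to $\lambda$ to have the same signs.
Clearing denominators, we may assume that $\lambda \in \ZZ^m$. By \eqref{basic},
\[
f=\prod_{\lambda_i>0}x_i^{\lambda_i}-\prod_{\lambda_i<0}x_i^{-\lambda_i}
\]
lies in $I_P \cap K[x_1,\dots,x_m]$.
A variable $x_i$ with $i>r$ occurs in the first product, and none occurs in the
second. Hence $f(\chi_C)=0-1 \neq 0$, contrary to the hypothesis.

Thus $L \cap Q=\emptyset$.
The orthogonal projection $\varphi$ along $L$ therefore maps $L$ to a point $p$
outside the polytope $\varphi(Q)$.
Let $q$ be the point of $\varphi(Q)$ nearest to $p$; by convexity,
$(q-p)\cdot(z-q)\ge 0$ for all $z \in \varphi(Q)$.
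Then the affine function $y \mapsto (q-p)\cdot(\varphi(y)-p)$ is zero on $C$ and is
at least $|q-p|^2>0$ at every other vertex. It defines the required face.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $C$ be a clique, and let $x_ix_j-x_kx_\ell \in I_P$, so that
$\ab_i+\ab_j=\ab_k+\ab_\ell$.
If $\ab_i,\ab_j \in C$, then $\conv(\ab_i,\ab_j)$ is a vertex or a primitive edge.
This face contains the midpoint of $\ab_k$ and $\ab_\ell$, hence both points, and
so $\ab_k,\ab_\ell \in \{\ab_i,\ab_j\} \subset C$. By symmetry,
\[
\ab_i,\ab_j \in C \iff \ab_k,\ab_\ell \in C ,
\]
which says that $x_ix_j-x_kx_\ell$ vanishes at $\chi_C$.
These binomials generate $I_P$, so all of $I_P$ vanishes at $\chi_C$, and
Lemma \ref{face} applies.
\end{proof}

The argument only looks at the edges inside $C$ and at the zeros of $J_P$.
It therefore proves more.

\begin{thm}\label{general}
Let $P$ be a lattice polytope such that each binomial of
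$I_P \cap K[x_1,\dots,x_m]$ has a power in $J_P$.
Let $C$ be a clique of $\sk(P)$ whose members are joined by primitive edges.
Then $C$ is the vertex set of a face of $P$.
\end{thm}

\begin{proof}
As above, $J_P$ vanishes at $\chi_C$, and hence so does any polynomial with a power
in $J_P$. Now apply Lemma \ref{face}.
\end{proof}

\begin{Remark}
When all edges of $P$ are primitive and the binomials themselves lie in $J_P$,
Theorem \ref{general} is \cite[Theorem 2.3]{MO}.
Allowing powers is useful for matroids.
Laso\'n and Micha\l ek \cite[Theorem 3 and the paragraph after it]{LM} proved that
$I_P=\sqrt{J_P}$ for every matroid base polytope $P$.
So Theorem \ref{general} covers these polytopes, whose clique-face property is
obtained by a separate combinatorial argument in \cite[Section 4.2]{MO}.
\end{Remark}

\section{$(0,1)$-polytopes with condition (E)}

In this section all lattice points of $P$ are vertices, so $m=n$.
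The \textit{support} of a monomial $u$ is the set of those $\ab_i$ for which $x_i$
divides $u$.

\begin{proof}[Proof of Theorem \ref{E}]
A vertex is not the midpoint of two distinct points of $P$, so $x_i^2$ is never a
term of a binomial of $I_P$.
For $i \neq j$, condition (E) says that $x_ix_j$ is such a term exactly when
$\ab_i$ and $\ab_j$ are not adjacent. Hence (ii) can be restated as

\smallskip

\begin{itemize}
\item[(ii$'$)] no term of a binomial of $I_P$ has a clique as its support.
\end{itemize}

\smallskip

Assume (ii$'$), and let $C$ be a clique.
Subsets of $C$ are cliques, so both terms of each binomial of $I_P$ vanish at
$\chi_C$. Lemma \ref{face} gives (i).

Conversely, assume (i), and suppose that the first term of a binomial
$\prod_i x_i^{\alpha_i}-\prod_i x_i^{\beta_i}$ of $I_P$ is supported on a clique.
After cancelling common factors this remains true, and the two supports are
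disjoint and nonempty.
By (i), some affine function $h$ is zero on the first support and positive at all
other vertices. Then \eqref{basic} gives the contradiction
\[
0=\sum_i \alpha_i h(\ab_i)=\sum_i \beta_i h(\ab_i)>0 .
\]

Finally, assume (ii), and let a monomial $u$ of degree at least $3$ occur in a set
of binomial generators of $I_P$.
Write $u=wg$, where $g-g'$ is a quadratic binomial of $I_P$.
Adjoin $g-g'$ to the set, and replace each generator $\pm(u-v)$ by $wg'-v$,
omitting it if it is zero.
Since $u-v=w(g-g')+(wg'-v)$, the new set generates $I_P$.
It does not have $u$ as a term, so $u$ is not indispensable.
\end{proof}

\end{document}
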